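\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title{Independent Stanley Sequences with Prescribed Character and Initial Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Stanley sequence is obtained by greedily extending a finite set without creating a 3-term arithmetic progression. The independent Stanley sequences form a self-similar subclass, and each has an invariant called its character. Moy, Sawhney, and Stoner showed that, with six exceptions, each nonnegative integer is the character of at least one such sequence. We prove that the beginning of the sequence can be prescribed as well. If $P\subseteq\{0,\dots,n\}$ is any progression-free set containing $0$, then every $\lambda\ge n\exp(c\sqrt{\log n})$ is the character of an independent Stanley sequence whose terms up to $n$ are exactly $P$. This proves Rolnick's completion conjecture, and it shows that the number of independent Stanley sequences of character $\lambda$ is $\exp(\lambda^{1-o(1)})$. We also show that every positive element of $\Z[1/3]$ is a scaling factor, and that it occurs together with almost every character that parity allows.
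\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A triple $(x,y,z)$ in an abelian group is a \emph{progression} if $x+z=2y$, and a set is \emph{3-free} if every progression in it has $x=y=z$. Odlyzko and Stanley \cite{OS78} studied the 3-free sets of integers produced by the greedy algorithm. The general form of their construction is due to Erd\H{o}s et al.\ \cite{ELRSS99}.

\begin{defn}
Let $A$ be a finite 3-free set of nonnegative integers with $0\in A$. The \emph{Stanley sequence} $S(A)=(a_n)_{n\ge0}$ starts with the elements of $A$ in increasing order. Each later term is the least integer which exceeds the previous term and keeps the set of terms 3-free.
\end{defn}

For example, $S(0)$ consists of the nonnegative integers with no ternary digit $2$. Rolnick \cite{R17} singled out the following sequences, which eventually copy themselves in the way $S(0)$ does.

\begin{defn}\label{def:independent}
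A Stanley sequence $(a_n)$ is \emph{independent} with \emph{character} $\lambda$ if, for all large $k$,
\begin{itemize}
\item $a_{2^k+i}=a_{2^k}+a_i$ for $0\le i<2^k$, and
\item $a_{2^k}=2a_{2^k-1}-\lambda+1$.
\end{itemize}
These conditions force $a_{2^k}=\alpha\cdot 3^k$ for all large $k$, where $\alpha$ is a positive element of $\Z[1/3]$ called the \emph{scaling factor}.
\end{defn}

The character bounds the last place at which a non-greedy choice can be made.

\begin{lemma}[Lemma 2.13, \cite{R17}]\label{lemma:omitted}
Let $S$ be independent with character $\lambda$. Every integer $z\ge\lambda$ outside $S$ equals $2y-x$ for some $x<y$ in $S$.
\end{lemma}

In particular, the number $I(\lambda)$ of independent Stanley sequences with character $\lambda$ is finite. Rolnick conjectured that, for $\lambda\geq 0$, it vanishes exactly when $\lambda\in\{1,3,5,9,11,15\}$. Moy \cite{M17} ruled out these six values, Sawhney \cite{S17} realized most even values, and Moy, Sawhney, and Stoner finished the proof.

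\begin{thm}[\cite{MSS17}]\label{thm:MSS}
We have $I(\lambda)\ge1$ for each nonnegative integer $\lambda\notin\{1,3,5,9,11,15\}$.
\end{thm}

Much less has been known about which sequences have a given character. It has not even been known whether an independent sequence, or a member of Rolnick's larger class of \emph{regular} sequences, can begin in an arbitrary way.

\begin{conj}[Conjecture 5.1, \cite{R17}]\label{conj:completion}
Every finite 3-free set of nonnegative integers containing $0$ is an initial segment of a regular Stanley sequence.
\end{conj}

Moy and Rolnick \cite{MR16} treated the sets $\{0<a_1<\dots<a_k\}$ in which $a_1+a_2>a_k$ and the $a_i$ have distinct 3-adic valuations. Our main result proves Conjecture \ref{conj:completion} in full, with an independent sequence whose character may be any sufficiently large integer.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $n\ge2$, and let $P\subseteq\{0,\dots,n\}$ be a 3-free set containing $0$. Then every integer
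\[\lambda\ge n\exp\big(c\sqrt{\log n}\big)\]
is the character of an independent Stanley sequence $S$ with $S\cap[0,n]=P$.
\end{thm}

\begin{remark}
When $P=\{0\}$, Lemma \ref{lemma:omitted} forces $\lambda>n$, so the threshold is optimal up to a factor $n^{o(1)}$. Our constant $c$ is large, and the small characters still rest on Theorem \ref{thm:MSS}.
\end{remark}

As a consequence, the bound $I(\lambda)\ge1$ can be replaced by a nearly exponential one.

\begin{thm}\label{thm:count}
There is an absolute constant $c'$ such that, for all large $\lambda$,
\[\lambda\exp\big(-c'\sqrt{\log\lambda}\big)\le\log_2 I(\lambda)\le\lambda .\]
\end{thm}

The largest families with a common character that we know of in earlier work come from Rolnick's construction with monotone set systems \cite[Theorem 1.2]{R17}. They give $\log I(\lambda)\ge\lambda^{\log_32-o(1)}$ for special values such as $\lambda=2\cdot3^k$.

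We can also prescribe the scaling factor. Rolnick and Venkataramana \cite{RV15} showed that every $\alpha\in\Z[1/3]$ with $\alpha\ge1$ is a scaling factor. The next theorem removes the restriction $\alpha\ge1$, and so determines the set of scaling factors.

\begin{thm}\label{thm:scaling}
Let $\alpha=u/3^v$, where $u\ge1$ and $v\ge0$ are integers, and let $P$ be a finite 3-free set of nonnegative integers containing $0$. Consider the independent Stanley sequences with scaling factor $\alpha$ and initial segment $P$. Their characters are all congruent to $u+1$ modulo $2$, and they form a set of natural density $1/2$.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:count} are proved in Section \ref{sect:characters}, and Theorem \ref{thm:scaling} in Section \ref{sect:scaling}. Apart from Lemma \ref{lemma:omitted}, the only earlier result that the proofs require is Behrend's theorem \cite{B46}: the largest size $r_3(n)$ of a 3-free subset of $\{0,\dots,n-1\}$ satisfies $r_3(n)\ge n\exp(-O(\sqrt{\log n}))$.

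Our framework comes from the modular sets of Moy and Rolnick \cite{MR16} and the near-modular sets of Sawhney \cite{S17}. We extend the latter to all finite abelian groups, which lets us carry out the main construction with auxiliary coordinates of characteristic $3$. Throughout, $2Y-X=\{2y-x: x\in X,\ y\in Y\}$, and elements of $\Z_N=\Z/N\Z$ are identified with $0,\dots,N-1$ when convenient.

\begin{defn}
Let $\Gamma$ be a finite abelian group. A \emph{layered set of height $H$} in $\Gamma$ is a 3-free set $A\subseteq\Gamma$, together with a \emph{level} function $h\colon A\to\{0,\dots,H-1\}$, such that every $z\in\Gamma$ can be written as
\[z=2y-x\quad\text{with } x,y\in A \text{ and either } x=y \text{ or } h(x)<h(y).\]
We then say that $(x,y)$ \emph{covers} $z$. The set $A$ is \emph{based on} $P$ if $P\subseteq A$ and $h$ vanishes on $P$. A \emph{peak} is an element of $A$ at which $h$ is largest.
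\end{defn}

Without the condition on levels, these are the complete $(2,-1)$-avoiding sets of Csajb\'ok and Nagy \cite{CN25,CN26}. A translate of a layered set is layered. We do not require $h$ to be onto, but deleting unused levels allows us to assume $H\le|A|$ whenever we wish.

We close the introduction with two lemmas. The first adapts the passage from near-modular sets to Stanley sequences in \cite{MR16,MSS17}, and the second is a version of the product used there in which the second factor may vary.

\begin{lemma}\label{lemma:lift}
Let $N\ge2$ and $0\in P\subseteq\{0,\dots,N-1\}$. Let $A\subseteq\Z_N$ be a layered set of height $H$ and size $2^\kappa$, based on $P$, with a peak $\tau\in\{0,\dots,N-1\}$. For each integer $m>H$ there is an independent Stanley sequence $S$ with $S\cap[0,N)=P$, scaling factor $N/3^\kappa$, and character
\[\lambda=2\tau+1+(2m-1)N.\]
\end{lemma}

\begin{proof}
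Since $\Z_N$ is not 3-free, $A\neq\Z_N$. Hence $h$ is not constant and $\tau\notin P$. Lift $A$ to a set $\hat A$ of integers by sending each $p\in P$ to $p$, sending $\tau$ to $t=\tau+mN$, and sending every other $a$ to $a+(h(a)+1)N$. Then $\max\hat A=t$, and an element of smaller level has a smaller lift. Put $S=\hat A+N\cdot S(0)$, so that $S\cap[0,N)=P$.

The three terms of a progression in $S$ have the same summand in $\hat A$, because $A$ is 3-free. As $S(0)$ is 3-free, so is $S$. Now let $z\ge2t$. There are $x\le y$ in $\hat A$ and an integer $w\ge0$ with $z=2y-x+Nw$. Working one ternary digit at a time, write $w=2y'-x'$ with $x'\le y'$ in $S(0)$. Then $z=2(y+Ny')-(x+Nx')$, so $z$ either lies in $S$ or completes a progression with two smaller elements of $S$. Thus $S$ is the Stanley sequence generated by any long enough initial segment.

Let $S_j=\hat A+N\cdot(S(0)\cap[0,3^j))$. Then $S=S_j+3^jN\cdot S(0)$, $|S_j|=2^{\kappa+j}$, and $\max S_j=t+N(3^j-1)/2$. For large $j$ this maximum is below $3^jN$, so $S$ begins with $S_j$ followed by $S_j+3^jN$. Definition \ref{def:independent} therefore holds with $a_{2^{\kappa+j}}=3^jN$ and $\lambda=2\max S_j+1-3^jN=2t+1-N$.
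\end{proof}

\begin{lemma}\label{lemma:product}
\begin{enumerate}
\item[(a)] Let $G$ be a subgroup of $\Gamma$, and suppose $A\subseteq\Gamma$ projects injectively onto a layered set of height $H$ in $\Gamma/G$. For each $a\in A$ let $F_a$ be a layered set of height $H'$ in $G$, with level function $h_a$. Suppose that $2F_b-F_a=G$ for all $a,b\in A$. Then $\bigcup_{a\in A}(a+F_a)$ is a layered set of height $HH'$ in $\Gamma$, where $a+f$ has level $H'h(a)+h_a(f)$.
\item[(b)] If $A\subseteq\Gamma$ is layered of height $H$, then $A^s\subseteq\Gamma^s$ is layered of height $sH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A progression in the union is constant modulo $G$, so it lies in one set $a+F_a$ and is constant. Given $z\in\Gamma$, choose $a,b\in A$ covering $z$ modulo $G$, and put $g=z-(2b-a)\in G$. If $a=b$, let $(f,f')$ cover $g$ in $F_a$. If $h(a)<h(b)$, take any $f\in F_a$ and $f'\in F_b$ with $2f'-f=g$. In both cases $(a+f,b+f')$ covers $z$.

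(b) A product of 3-free sets is 3-free. Let the level of a point be the sum of the levels of its coordinates, and cover each coordinate separately.
\end{proof}

\section{Changing the Modulus}\label{sect:modulus}

In this section we merge two cyclic factors of a group into one, at a bounded cost and with some freedom in the resulting modulus. Freedom of this kind was exploited by Rolnick and Venkataramana \cite{RV15}, who pass from a modulus $L$ to moduli between about $9L$ and $10L$. Without levels, it also appears in the interval construction of \cite{CN26}.

Let $E=\{0,1,3,4,9,10,12,13\}$, which consists of the first eight terms of $S(0)$, and define
\[\eta(0)=0,\quad \eta(1)=\eta(9)=1,\quad \eta(3)=\eta(10)=2,\quad \eta(4)=3,\quad \eta(12)=\eta(13)=4.\]
Table \ref{table:E} in the appendix shows that each integer in $[-3,25]$ equals $2e_2-e_1$ for some $e_1,e_2\in E$ with $e_1=e_2$ or $\eta(e_1)<\eta(e_2)$. Since $-4=2\cdot0-4$ and $26=2\cdot13-0$, the set $2E-E$ contains every integer in $[-4,26]$.

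\begin{lemma}\label{lemma:merge}
Let $A\subseteq\Z_L\times\Z_M\times G$ be layered of height $H$, and let $Q$ be an integer with $28L\le Q\le29L$. Then
\[A'=\{(f+eL+Qw,\,g):(f,w,g)\in A,\ 0\le f<L,\ e\in E\}\subseteq\Z_{QM}\times G\]
is a layered set of size $8|A|$ and height $5H$, where the displayed element has level $5h(f,w,g)+\eta(e)$.
\end{lemma}

\begin{proof}
We have $0\le f+eL<14L$, so distinct choices of $(f,w,g)$ and $e$ give distinct elements. Suppose that $(u_i+Qw_i,g_i)$, $i=1,2,3$, is a progression in $A'$, where $u_i=f_i+e_iL$. The integer $u_1+u_3-2u_2$ is divisible by $Q$ and has absolute value below $28L$, so it is $0$. Hence the points $(f_i,w_i,g_i)$ form a progression in $A$ and are equal. The $e_i$ then form a progression in $E$ and are equal too.

Every element of $\Z_{QM}\times G$ can be written as $(f+jL+Qw,g)$ with $0\le f<L$ and $-3\le j\le25$, because $Q\le 29L$. Let $x=(f_1,w_1,g_1)$ and $y=(f_2,w_2,g_2)$ cover $(f,w,g)$ in $A$.

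Case I: $x=y$. Then $f_1=f_2=f$. Choose $e_1,e_2\in E$ with $2e_2-e_1=j$ and with $e_1=e_2$ or $\eta(e_1)<\eta(e_2)$.

Case II: $h(x)<h(y)$. As integers, $2f_2-f_1=f+\varepsilon L$ with $\varepsilon\in\{-1,0,1\}$. Choose any $e_1,e_2\in E$ with $2e_2-e_1=j-\varepsilon$, and note that $5h(x)+\eta(e_1)<5h(y)$.

In either case, the elements of $A'$ built from $(x,e_1)$ and $(y,e_2)$ cover the given element.
\end{proof}

An element $(p,0,0)$ of level $0$ gives rise to the element $(p,0)$, also of level $0$. When $M=1$ and $G$ is trivial, we refer to Lemma \ref{lemma:merge} as a \emph{stretch} from $L$ to $Q$. A stretch preserves being based on $P$, and a peak $a$ yields the two peaks $a+12L$ and $a+13L$. From now on, $c_0=28^{100}$.

\begin{lemma}\label{lemma:stretch}
Let $A\subseteq\Z_L$ be layered of height $H$ and based on $P$. If $j\ge0$ and $28^jL\le M\le29^jL$, then $\Z_M$ contains a layered set of size $8^j|A|$ and height $5^jH$ based on $P$. Such a $j$ exists for every $M\ge c_0L$, and it satisfies $5^j\le(M/L)^{1/2}$.
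\end{lemma}

\begin{proof}
For $L'\ge27$ no integer lies between the intervals $[28L',29L']$ and $[28(L'+1),29(L'+1)]$. By induction, $j$ stretches therefore reach every integer in $[28^jL,29^jL]$. If $M\ge c_0L$, take the largest $j$ with $28^jL\le M$. Then $j\ge100$, so $(29/28)^j>28$ and $M<29^jL$. Finally, $25^j\le28^j\le M/L$.
\end{proof}

Lemma \ref{lemma:lift} reads the character off a peak. Since $12$ and $13$ are coprime, three stretches can place a peak anywhere in a long interval.

\begin{lemma}\label{lemma:peak}
Let $N$ be an integer with $L=\lfloor N/22700\rfloor\ge1000$, and let $A\subseteq\Z_L$ be layered of height $H$ and based on $P$. For every integer $\tau\in[0.432N,\,0.444N]$, the group $\Z_N$ contains a layered set of size $2^9|A|$ and height $125H$, based on $P$, with $\tau$ as a peak.
\end{lemma}

\begin{proof}
Let $a\in\{0,\dots,L-1\}$ be a peak of $A$. Choose $L_1\in[28L,28L+11]$ so that $a+13L+13L_1\equiv\tau\pmod{12}$, and define the integer $L_2$ by
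\[\tau=a+13L+13L_1+12L_2.\]
We have $22700L\le N\le22723L$, and hence $9806L\le\tau\le10090L$. Also $377L\le a+13L+13L_1\le379L$. It follows that $785L\le L_2\le810L$, which gives
\[28L\le L_1\le29L,\qquad 28L_1\le L_2\le29L_1,\qquad 28L_2\le N\le29L_2.\]
Stretching from $L$ to $L_1$, then to $L_2$, and then to $N$ produces the required set.
\end{proof}

\section{Prescribed Elements}\label{sect:prescribed}

We now show how to place a given 3-free set at the base of a layered set. In $\Z_3^r$, a triple is a progression exactly when its sum is $0$, and a nonconstant progression has three distinct terms. Moreover $2y-x=-(x+y)$ is symmetric in $x$ and $y$. Thus a 3-free set $F\subseteq\Z_3^r$ with $F+F=\Z_3^r$ is layered of height $|F|$ under any numbering of its elements.

Let $V=\Z_3^2$, and put
\[D_0=\{\pm(1,0),\pm(0,1)\},\qquad D_1=\{\pm(1,1),\pm(1,-1)\},\qquad D_2=\{\pm(1,0),\pm(1,1)\}.\]
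Each $D_i$ is the image of $\{\pm1\}^2$ under an automorphism of $V$, so it is 3-free and $D_i+D_i=V$. The sets $D_0$ and $-D_1$ are disjoint, and Table \ref{table:D} gives
\begin{equation}\label{eq:D}
D_0+D_1=V\setminus\{0\},\qquad D_0+D_2=D_1+D_2=V.
\end{equation}
Our first use of these sets is to adjust cardinalities.

\begin{lemma}\label{lemma:size}
If $A\subseteq\Gamma$ is layered of height $H$ and based on $P$, then $\Gamma\times\Z_3^{18}$ contains a layered set of height $9^6H$, based on $P\times\{0\}$, whose size is a power of two.
\end{lemma}

\begin{proof}
In $\Z_3\times V$ consider the sets
\[F=\{0,1\}\times\big(D_2-(1,0)\big),\qquad F'=(\{1\}\times D_0)\cup(\{-1\}\times D_1)\cup\{0\},\]
of sizes $8$ and $9$. The set $F$ is a product of 3-free sets. A nonconstant progression in $F'$ would have three different first coordinates, which is impossible as $0\notin D_0+D_1$. Using \eqref{eq:D} and $D_i+D_i=V$, we see that each of $F+F$, $F+F'$, and $F'+F'$ is all of $\Z_3^3$. So both sets are layered of height $9$, and we give $0$ level $0$ in each.

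Apply Lemma \ref{lemma:product}(a) in $\Gamma\times\Z_3^3$, choosing each $F_a$ freely from $\{F,F'\}$. This gives layered sets based on $P\times\{0\}$ of every size in $[8|A|,9|A|]$. For $m\ge7$ no integer lies between $[8m,9m]$ and $[8(m+1),9(m+1)]$, so six rounds give every size in $[8^6|A|,9^6|A|]$. As $(9/8)^6>2$, one of these sizes is a power of two.
\end{proof}

Say that a pair of sets $(X,Y)$ \emph{avoids} $P$ if no $x\in X$, $y\in Y$, and $p\in P$ form a progression in any order. The next lemma is the heart of the paper. Its proof uses the elliptic paraboloid, a classical 3-free set; see \cite{CN26} for a recent use of its covering property.

\begin{lemma}\label{lemma:key}
Let $C\subseteq\Gamma$ be layered of height $H$, and let $P\subseteq\Gamma$ be 3-free. Let $(X_1,Y_1),\dots,(X_K,Y_K)$, with $K\ge 1$, be pairs avoiding $P$. Suppose that each $X_i$ and each $Y_i$ lies in some translate of $C$, and that
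\[\Gamma\setminus P\subseteq\bigcup_{i=1}^K(2Y_i-X_i).\]
Then, for some $r$ with $3^r\le81(15K)^3$, the group $\Gamma\times\Z_3^r$ contains a layered set of height at most $16(15K)^2H$ based on $P\times\{0\}$.
\end{lemma}

\begin{proof}
Let $q$ be the least power of $3$ with $q\ge2K+3$, so that $9\le q\le15K$. The norm $\nu(v)=v^{q+1}$ from $\F_{q^2}$ to $\F_q$ vanishes only at $0$ and takes each nonzero value $q+1$ times. Put
\[U=\F_{q^2}\times\F_q,\qquad B=\{(v,\nu(v)+1):v\in\F_{q^2}\}\subseteq U\setminus\{0\}.\]
Call a point of $B$ \emph{special} if $\nu(v)=-1$. The special points form pairs $\{b_i,-b_i\}$ for $1\le i\le(q+1)/2$, and $(q+1)/2\ge K+2$.

\begin{quote}
\textbf{Claim:} The only nonconstant progressions in $B\cup\{0\}$ are the orderings of the triples $\{b_i,-b_i,0\}$. Each $z\in U\setminus(B\cup\{0\})$ forms a progression with two distinct nonspecial points of $B$.

Proof of Claim: Let $z=(u,t)\in U$ and $\rho=t-\nu(u)-1$. Since $\nu(u+d)+\nu(u-d)=2\nu(u)+2\nu(d)$, two points of $B$ have sum $-z$ exactly when their first coordinates are $u+d$ and $u-d$ with $\nu(d)=\rho$. If $z\in B$, then $\rho=0$ and $d=0$, so $B$ is 3-free. If $z=0$, we get exactly the special pairs.

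For any other $z$ we have $\rho\ne0$, and we get $(q+1)/2\ge5$ disjoint pairs. A special point in one of them has $\nu(v)=-1$ and $\nu(v-u)=\rho$. If $u=0$ this is impossible, since $t\ne0$. If $u\neq0$, substituting $v^q=-1/v$ gives $u^qv^2+(\rho+1-\nu(u))v-u=0$, which has at most two solutions. Hence some pair contains no special point.
\end{quote}

To each $b\in B$ we attach a set $F_b\subseteq\Gamma\times V\times V$. For $i\le K$, let $C_i\supseteq X_i$ and $C_i'\supseteq Y_i$ be translates of $C$, and put
\begin{align*}
F_{b_i}&=(X_i\times D_2\times D_1)\cup\big((C_i\setminus X_i)\times D_0\times D_1\big),\\
F_{-b_i}&=(Y_i\times D_1\times D_2)\cup\big((C_i'\setminus Y_i)\times D_1\times D_0\big).
\end{align*}
Put $F_{-b_{K+1}}=C\times D_1\times D_0$, and $F_{-b_i}=C\times D_0\times D_1$ for $i\ge K+2$. For every remaining $b\in B$, put $F_b=C\times D_0\times D_0$. By \eqref{eq:D} and Lemma \ref{lemma:product}(a) with $G=V\times V$, each $F_b$ is layered of height $16H$. Denote its level function by $h_b$.

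Finally, let $F_0=P\times\{0\}\times\{0\}$ and
\[A=\bigcup_{b\in B\cup\{0\}}F_b\times\{b\}\subseteq\Gamma\times V\times V\times U .\]
Here $V\times V\times U\cong\Z_3^r$ with $3^r=81q^3$. Fix a bijection $\iota\colon B\to\{0,\dots,q^2-1\}$ with $\iota(b_i)<\iota(-b_i)$ for all $i$. Give $(f,b)$ level $16H\iota(b)+h_b(f)$ if $b\in B$, and level $0$ if $b=0$. All levels are less than $16q^2H$.

First we check that $A$ is 3-free. Each $F_b$, including $F_0$, is 3-free. By the Claim, a nonconstant progression in $A$ would therefore have one term over each of $b_i$, $-b_i$, and $0$, for some $i$. The $V\times V$ coordinates of the terms over $b_i$ and $-b_i$ would sum to $0$. Since $0\notin D_0+D_1$, this is impossible for $i>K$. For $i\le K$, it forces the $\Gamma$ coordinates of these two terms to lie in $X_i$ and $Y_i$ respectively. This contradicts the assumption that $(X_i,Y_i)$ avoids $P$.

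Next we cover an arbitrary point $(\gamma,w_1,w_2,z)$.

Case I: $z\in B$. The point is covered inside $F_z\times\{z\}$.

Case II: $z\notin B\cup\{0\}$. Take nonspecial $b,b'$ as in the Claim, with $\iota(b)<\iota(b')$. Then $2b'-b=z$ and $2F_{b'}-F_b=\Gamma\times V\times V$.

Case III: $z=0$. Since $2(-b_i)-b_i=0$ and $\iota(b_i)<\iota(-b_i)$, it is enough to show that $(\gamma,w_1,w_2)$ lies in $F_0$ or in some $2F_{-b_i}-F_{b_i}$. By \eqref{eq:D}, we may take $i=K+1$ if $w_1\ne0$, and $i=K+2$ if $w_2\ne0$. Suppose that $w_1=w_2=0$. If $\gamma\in P$, then $(\gamma,0,0)\in F_0$. Otherwise $\gamma\in2Y_i-X_i$ for some $i\le K$, and this $i$ works because $0\in D_1+D_2$.
\end{proof}

\section{Dense Layered Sets}\label{sect:dense}

The cost of Lemma \ref{lemma:key} is polynomial in $K$. A standard random covering argument shows that $K$ can be taken small when $C$ is dense.

\begin{lemma}\label{lemma:random}
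Let $C,P\subseteq\Z_L$ be nonempty, with $|P|\le L/12$. There are $K\le4(L/|C|)\log L$ pairs $(X_i,\{y_i\})$ avoiding $P$, with each $X_i$ in a translate of $C$, such that every element of $\Z_L\setminus P$ lies in some $2y_i-X_i$.
\end{lemma}

\begin{proof}
Choose $y,a\in\Z_L$ independently and uniformly at random. Let $X$ be the set of $x\in C+a$ for which $(\{x\},\{y\})$ avoids $P$. Fix $z\notin P$ and put $x=2y-z$. If $x$, $y$, and some $p\in P$ form a progression, then its middle term is not $y$, because $z\notin P$. Hence $3y=2z+p$ or $3y=z+2p$. This excludes at most $6|P|\le L/2$ values of $y$. For each $y$, the probability that $x\in C+a$ is $|C|/L$. So $z\in2y-X$ with probability at least $|C|/(2L)$.

After $K=\lfloor2(L/|C|)\log L\rfloor+1$ independent trials, the expected number of elements of $\Z_L\setminus P$ that have been missed is at most $L\exp(-K|C|/(2L))<1$.
\end{proof}

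For a layered set $C\subseteq\Z_L$ of height $H$, write $\Delta(C)=LH/|C|$.

\begin{lemma}\label{lemma:power}
For each $s\ge1$ there is a constant $\gamma_s$ with the following property. Let $C\subseteq\Z_L$ be layered, and let $P\subseteq\Z_L$ be 3-free with $1\le|P|\le L/12$. Then, for some $N\ge L^s$, there is a layered set $A\subseteq\Z_N$ of height $H'$ such that $|A|$ is a power of two,
\[|A|\ge|P|^s,\qquad\text{and}\qquad NH'\le\gamma_sL^s\big(\Delta(C)\log L\big)^{20}.\]
If $s=1$, then $A$ is based on $P$.
\end{lemma}

\begin{proof}
Let $H$ be the height of $C$, so that $C^s\subseteq\Z_L^s$ is layered of height $sH$. Take the pairs $(X_i,\{y_i\})$ of Lemma \ref{lemma:random}. For each $i$ and each $1\le j\le s$, form the pair
\[\big(C^{j-1}\times X_i\times C^{s-j},\ \ C^{j-1}\times\{y_i\}\times C^{s-j}\big).\]
Both sets lie in translates of $C^s$, and the $j$th coordinate shows that the pair avoids $P^s$. Since $2C-C=\Z_L$, these $K\le4s(L/|C|)\log L$ pairs satisfy the hypotheses of Lemma \ref{lemma:key} for $C^s$ and $P^s$.

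Lemmas \ref{lemma:key} and \ref{lemma:size} give a layered set in $\Z_L^s\times\Z_3^{r+18}$, based on $P^s\times\{0\}$, whose size is a power of two. Here $3^r=O(K^3)$ and the height is $O(K^2sH)$. Use Lemma \ref{lemma:merge}, always with the smallest allowed $Q$, to merge the other $s+r+17$ cyclic factors one at a time into the first. Each step multiplies the order of the group by $28$, the height by $5$, and the size of the set by $8$. As $28\cdot5\cdot3<3^6$, we end with
\[NH'=O_s\big(L^s\,3^{6r}K^2H\big)=O_s\big(L^sK^{20}H\big),\]
which implies the stated bound. The last assertion follows from the observation after Lemma \ref{lemma:merge}.
\end{proof}

The exponent $20$ does not depend on $s$. We can therefore feed Behrend sets into Lemma \ref{lemma:power} with $s$ large, and use the result as the next $C$.

\begin{lemma}\label{lemma:dense}
There is an absolute constant $T$ such that, for every $N\ge c_0$, the group $\Z_N$ contains a layered set $C$ with $\Delta(C)\le\exp(T\sqrt{\log N})$.
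\end{lemma}

\begin{proof}
A 3-free set of integers in $\{0,\dots,\lfloor L/12\rfloor-1\}$ remains 3-free in $\Z_L$. By Behrend's theorem, there is thus an absolute constant $b$ such that each $\Z_L$ with $L\ge c_0$ contains a 3-free set $P$ with
\[L\exp\big(-b\sqrt{\log L}\big)\le|P|\le L/12.\]
Fix $s=200^2$, and take $T$ large in terms of $b$, $c_0$, $s$, and $\gamma_s$. We use strong induction on $N$, and write $\ell=\sqrt{\log N}\ge1$.

Base Cases: $\ell\le T/2$. Applying Lemma \ref{lemma:stretch} to $\{0\}\subseteq\Z_1$ gives a layered set $C\subseteq\Z_N$ with $\Delta(C)\le N^2\le\exp(T\ell)$.

Induction Step: $\ell>T/2$. Put
\[R=\exp(T\ell/9)\le N^{2/9},\qquad L=\big\lfloor(N/(c_0R))^{1/s}\big\rfloor.\]
Since $N>\exp(T^2/4)$ and $T$ is large, $c_0\le L<N$. Also $\sqrt{\log L}\le\ell/200$ and $N/L^s\le2^sc_0R$. By induction there is a layered set $C'\subseteq\Z_L$ with $\Delta(C')\le\exp(T\ell/200)$, and so
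\[\gamma_s\big(\Delta(C')\log L\big)^{20}\le\gamma_s\,\ell^{40}\exp(T\ell/10)\le R.\]
Apply Lemma \ref{lemma:power} to $C'$ and the set $P\subseteq\Z_L$ above. We obtain a layered set of size at least $|P|^s$ and height $H'$ in some $\Z_{N'}$, where $N'\ge L^s$ and $N'H'\le RL^s\le N/c_0$. In particular, $H'\le R$. Lemma \ref{lemma:stretch} now gives a layered set $C\subseteq\Z_N$ of size at least $|P|^s$ and height at most $R(N/L^s)^{1/2}$. Therefore
\[\Delta(C)\le R\Big(\frac N{L^s}\Big)^{3/2}\Big(\frac L{|P|}\Big)^s\le(2^sc_0)^3\exp(T\ell/3+200b\ell)\le\exp(T\ell).\qedhere\]
\end{proof}

\begin{prop}\label{prop:embed}
There is an absolute constant $c_1$ such that the following holds. Let $n\ge2$, and let $P\subseteq\{0,\dots,n\}$ be a 3-free set containing $0$. Then, for some $L>n$, there is a layered set in $\Z_L$ based on $P$ whose size is a power of two and whose height $H$ satisfies
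\[LH\le n\exp\big(c_1\sqrt{\log n}\big).\]
\end{prop}

\begin{proof}
The set $P$ is 3-free in $\Z_{c_0n}$ and has at most $c_0n/12$ elements. Apply Lemma \ref{lemma:power} with $s=1$, taking $C\subseteq\Z_{c_0n}$ from Lemma \ref{lemma:dense}.
\end{proof}

\section{Large Characters}\label{sect:characters}

It remains to choose the modulus and the peak so that Lemma \ref{lemma:lift} returns a given character. The same argument handles both parities.

\begin{lemma}\label{lemma:allchar}
There is an absolute constant $c_2$ such that the following holds. Let $A\subseteq\Z_L$ be a layered set of height $H$, based on a set $P$ containing $0$, with $|A|$ a power of two. Then every integer $\lambda\ge c_2LH$ is the character of an independent Stanley sequence $S$ with $S\cap[0,L)=P$.
\end{lemma}

\begin{proof}
We may assume that $H\le L$, and we take $c_2$ large. Put $\mu=(H^2\lambda/L)^{1/3}\ge1$ and $m=\lceil2\mu\rceil\le3\mu$. Then
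\[m^2\le9\lambda\Big(\frac{H^4}{L^2\lambda}\Big)^{1/3}\le9c_2^{-1/3}\lambda.\]
Hence the interval
\[\Big[\frac{\lambda-1}{2m-0.112},\ \frac{\lambda-1}{2m-0.136}\Big]\]
has length at least $0.006(\lambda-1)/m^2\ge2$. Choose an integer $N$ in it with $N\equiv\lambda-1\pmod2$. Then
\[\tau=\frac{\lambda-1-(2m-1)N}2\]
is an integer in $[0.432N,\,0.444N]$. Moreover,
\[\frac\lambda\mu\ge N\ge\frac\lambda{12\mu}=\frac L{12}\Big(\frac\lambda{LH}\Big)^{2/3}\ge\frac{c_2^{2/3}}{12}L,\]
so $M=\lfloor N/22700\rfloor\ge c_0L$.

Pass from $\Z_L$ to $\Z_M$ by Lemma \ref{lemma:stretch}, and from $\Z_M$ to $\Z_N$ by Lemma \ref{lemma:peak}. The resulting layered set is based on $P$, has $\tau$ as a peak, and has size a power of two. Its height is at most
\[125H(M/L)^{1/2}\le H(N/L)^{1/2}\le H\Big(\frac\lambda{\mu L}\Big)^{1/2}=\mu<m.\]
Lemma \ref{lemma:lift} gives a sequence with $S\cap[0,N)=P$ and character $2\tau+1+(2m-1)N=\lambda$.
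\end{proof}

We can now prove our first two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lemma:allchar} to the set given by Proposition \ref{prop:embed}. Since $n\ge2$, we have $c_2LH\le n\exp(c\sqrt{\log n})$ for an absolute constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $S$ be independent with character $\lambda$. By Lemma \ref{lemma:omitted}, an integer $z\ge\lambda$ lies in $S$ exactly when it completes no progression with two smaller terms of $S$. Thus $S$ is determined by $S\cap[0,\lambda)$, and $I(\lambda)\le2^\lambda$.

For the lower bound, let $n=\lfloor\lambda\exp(-c\sqrt{\log\lambda})\rfloor$. Take a 3-free subset of $\{0,\dots,n\}$ of size $r_3(n+1)$, translated so as to contain $0$. By Theorem \ref{thm:main}, each of its subsets containing $0$ is $S\cap[0,n]$ for some independent $S$ of character $\lambda$. Hence $\log_2I(\lambda)\ge r_3(n+1)-1$, and Behrend's theorem completes the proof.
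\end{proof}

\begin{remark}
Since $S\cap[0,\lambda)$ is 3-free, the proof also gives $I(\lambda)\le(\lambda+1)^{r_3(\lambda)}$. So replacing $c'$ by $o(1)$ in Theorem \ref{thm:count} would require the same improvement in Behrend's bound.
\end{remark}

\section{Scaling Factors}\label{sect:scaling}

Throughout this section, fix $P$ and $\alpha=u/3^v$ as in Theorem \ref{thm:scaling}, and write $N_k=\alpha\cdot3^k$ for $k\ge v$. A dense layered set has a very small scaling factor, and stretches can then raise it to $\alpha$.

\begin{lemma}\label{lemma:alpha}
There is a $k_0\ge v$ such that, for every $k\ge k_0$ and every integer $\tau\in[0.432N_k,\,0.444N_k]$, the group $\Z_{N_k}$ contains a layered set of size $2^k$, based on $P$, with $\tau$ as a peak.
\end{lemma}

\begin{proof}
For $n>\max P$, the union of $P$ with any 3-free subset of $[3n,4n)$ is 3-free. By Behrend's theorem, this union can have $n^{1-o(1)}$ elements. Applying Proposition \ref{prop:embed} to it gives a layered set $A\subseteq\Z_L$ based on $P$, with $L\le n^{1+o(1)}$ and $|A|=2^\kappa\ge n^{1-o(1)}$. Thus $L/3^\kappa\le n^{1-\log_23+o(1)}$, which tends to $0$. Fix $n$ so large that
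\[\beta=\frac{3^{\kappa+9}\alpha}{22700L}>2.\]
For $j\ge2$, consecutive open intervals $\big((28/27)^j,(29/27)^j\big)$ overlap, so we may fix $j$ with $28^j<27^j\beta<29^j$.

For large $k$, put $i=k-\kappa-3j-9$ and $M=\lfloor N_k/22700\rfloor$. As $k\to\infty$, we have $M/(3^iL)\to27^j\beta$. So $28^j\cdot3^iL\le M\le29^j\cdot3^iL$ for all large $k$.

The set $\{0,1\}$ is layered in $\Z_3$. By Lemma \ref{lemma:product}(a), $A+\{0,L\}$ is therefore layered in $\Z_{3L}$ and based on $P$. Doing this $i$ times gives modulus $3^iL$ and size $2^{\kappa+i}$. Lemma \ref{lemma:stretch} then gives modulus $M$ and size $2^{\kappa+i+3j}=2^{k-9}$. Lemma \ref{lemma:peak} finishes the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
A sequence with scaling factor $\alpha$ has character $2a_{2^k-1}+1-N_k$ for large $k$, and this is congruent to $u+1$ modulo $2$.

Conversely, fix $k\ge k_0$. Suppose that $\lambda\equiv u+1\pmod2$ and that the fractional part of $(\lambda-1)/(2N_k)$ lies in $[0.932,\,0.944]$. Then $\lambda=2\tau+1+(2m-1)N_k$ for integers $m$ and $\tau$ with $\tau\in[0.432N_k,\,0.444N_k]$. If $\lambda$ is large in terms of $k$, then $m>N_k$. The set in Lemma \ref{lemma:alpha} may be taken to have height at most $N_k$, so Lemma \ref{lemma:lift} gives a sequence with character $\lambda$, scaling factor $\alpha$, and initial segment $P$.

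Now put $w=\lfloor(\lambda-1)/(2N_{k_0})\rfloor$ and let $r\ge1$. If the digit of $243^{r-1}$ in the base $243$ expansion of $w$ is $227$, then the fractional part of $(\lambda-1)/(2N_{k_0+5r})$ lies in
\[\Big[\frac{227}{243},\frac{228}{243}\Big)\subseteq[0.932,\,0.944].\]
For each fixed $R$, we therefore obtain every large $\lambda$ of the correct parity for which one of the last $R$ digits of $w$ is $227$. Each value of $w$ comes from $2N_{k_0}$ consecutive values of $\lambda$, half of which have the correct parity. So these characters have density $\frac12\big(1-(242/243)^R\big)$, and we let $R\to\infty$.
\end{proof}

\section{Conclusions}\label{sect:conclusion}

We have shown that a large character $\lambda$ places no restriction, beyond being 3-free and starting at $0$, on the terms of an independent Stanley sequence below $\lambda\exp(-c\sqrt{\log\lambda})$. The terms below $\lambda$, on the other hand, determine the sequence. Our method leaves two questions open. The first is whether the threshold in Theorem \ref{thm:main} can be lowered to a constant multiple of $n$. The second is whether, in Theorem \ref{thm:scaling}, only finitely many integers of the correct parity fail to occur.

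\section*{Appendix}

Table \ref{table:E} lists, for each integer $j\in[-3,25]\setminus E$, elements $e_1,e_2\in E$ with $2e_2-e_1=j$ and $\eta(e_1)<\eta(e_2)$. Table \ref{table:D} lists the sums needed for \eqref{eq:D}. Since $D_i=-D_i$, one vector from each pair $\pm w$ is enough.

\begin{table}[!htb]
\caption{Coverings by $E$}\label{table:E}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$j$&$-3$&$-2$&$-1$&2&5&6&7&8&11&14&15\\\hline
$e_1$&9&10&9&0&1&0&1&0&9&10&9\\\hline
$e_2$&3&4&4&1&3&3&4&4&10&12&12\\\hline
\end{tabular}

\medskip

\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$j$&16&17&18&19&20&21&22&23&24&25\\\hline
$e_1$&10&9&0&1&0&3&4&1&0&1\\\hline
$e_2$&13&13&9&10&10&12&13&12&12&13\\\hline
\end{tabular}
\end{table}

\begin{table}[!htb]
\caption{Sums in $\Z_3^2$}\label{table:D}
\centering
\begin{tabular}{|c||c|c|c|}
\hline
$w$&$D_0+D_1$&$D_0+D_2$&$D_1+D_2$\\\hline
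$(0,0)$&none&$(1,0)+(-1,0)$&$(1,1)+(-1,-1)$\\\hline
$(1,0)$&$(0,1)+(1,-1)$&$(-1,0)+(-1,0)$&$(-1,1)+(-1,-1)$\\\hline
$(0,1)$&$(1,0)+(-1,1)$&$(-1,0)+(1,1)$&$(1,1)+(-1,0)$\\\hline
$(1,1)$&$(-1,0)+(-1,1)$&$(0,1)+(1,0)$&$(-1,-1)+(-1,-1)$\\\hline
$(1,-1)$&$(-1,0)+(-1,-1)$&$(0,-1)+(1,0)$&$(-1,-1)+(-1,0)$\\\hline
\end{tabular}
\end{table}

\end{document}
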